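# The critical point of Ising models with Kac interactions: the $\gamma^{2/3}$ law for layered systems and the sharp shift from mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Marchetti, Merola, Presutti and Vares conjectured that the layered Ising model with horizontal interaction range $\gamma^{-1}$, at the mean-field critical temperature, has a critical vertical coupling of order $\gamma^{2/3}$. We prove that this coupling is asymptotic to $\kappa_c\gamma^{2/3}$, where $\kappa_c$ is the critical coupling of a chain of $\phi^4_1$ fields. The same method determines the critical temperature of the usual planar Kac model up to $o(\gamma^2)$, in terms of the critical point of $\Phi^4_2$, and gives the correction to mean field in every dimension $d\ge3$. The main tools are a Riccati inequality for the two-point function and a Harnack inequality for its temperature derivative. Neither uses reflection positivity.

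## 1. Introduction

Let $J$ be an even, compactly supported probability density on $\mathbb R^d$ with $J(0)>0$ and covariance $D\cdot\mathrm{Id}$. Assume $J\in C^1$ if $d=1$ and $J\in C^2$ if $d\ge2$. Put $J_\gamma(x)=c_\gamma\gamma^dJ(\gamma x)1_{x\ne0}$, normalized to be a probability on $\mathbb Z^d$. We study two Ising ferromagnets.

* The **layered model** on $\mathbb Z^2$ has couplings $\beta J_\gamma$ (with $d=1$) along each horizontal line, and $\beta\lambda$ between vertical neighbours.
* The **Kac model** on $\mathbb Z^d$, $d\geq 2$, has couplings $\beta J_\gamma$.

We write $G(x)=\langle\sigma_0\sigma_x\rangle$ in the free state, $\chi=\sum_xG(x)$, $m^*$ for the spontaneous magnetization, and $\beta_c$ for the critical point. For the layered model, let $\lambda_c(\gamma)=\inf\{\lambda:m^*>0\text{ at }\beta=1\}$.

### Previous results

The layered model was introduced in [F1]. The paper [F2] proves $\lambda_c(\gamma)\to0$. It conjectures that, at $\beta=1$ and $\lambda=\kappa\gamma^{2/3}$, there is order for large $\kappa$ and none for small $\kappa$. Mountford, Vares and Xue [MVX] treated a percolation analogue. Cassandro, Colangeli and Presutti [CCP] computed the $\gamma\to0$ pressure for small fixed $\lambda$, and left open the convergence of $m^*$.

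For the planar Kac model, Cassandro, Marra and Presutti [CMP] proved $\beta_c\ge1+c\gamma^2\log\gamma^{-1}$. Order for fixed $\beta>1$ was proved in [CP, BZ]. The quantitative bound of [BZ] is $\beta_c\le1+\gamma^a$ for $a<d/(2(d+1)^2)$. I know of no upper bound matching [CMP]. Better bounds are available for reflection positive interactions in $d\ge3$ [FSS], and from the lace expansion in $d>4$ [Sa].

Convergence to $\phi^4$ fields is known in several settings [BPRS, FR, CMP, MW, HI]. These limit theorems do not give long-range order at positive $\gamma$.

### The continuum critical points

Consider one of the two pairs
$$X=\mathbb R^2,\quad\omega(k)=\tfrac D2|k|^2;\qquad\qquad X=\mathbb R\times\mathbb Z,\quad\omega(k)=\tfrac D2k_1^2+2\kappa(1-\cos k_2).$$
For an integer $L\ge3$, let $\phi$ be the Gaussian field on $X/L\mathbb Z^2$ with covariance $(1+\omega)^{-1}$. Define
$$U_t=\int\Big(\frac{:\!\phi^4\!:}{12}-\frac{t+1}2:\!\phi^2\!:\Big),\qquad \mathcal X_L(t)=\frac{E[(\int\phi)^2e^{-U_t}]}{L^2\,E[e^{-U_t}]},$$
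$$t_c=\sup\{t:\limsup_L\mathcal X_L(t)<\infty\}.$$
In the first case $t_c$ is the critical point of $\Phi^4_2$, defined through the susceptibility. In the second case put
$$\theta_c(\kappa)=t_c-2\kappa+\int_{\mathbb R\times[-\pi,\pi]}\frac{dk}{(2\pi)^2(1+\omega(k))}.$$
Undoing the Wick ordering shows that $\theta_c(\kappa)$ is the critical value of $\theta$ for the action
$$\sum_i\int\Big(\frac D4\phi_i'^2+\frac1{12}\phi_i^4-\frac\theta2\phi_i^2-\kappa\phi_i\phi_{i+1}\Big).$$

### New results

**Theorem 1 (layered model).**

(a) For every $\kappa>0$, $\theta_c(\kappa)$ is finite, and at $\lambda=\kappa\gamma^{2/3}$ we have $\beta_c=1+\theta_c(\kappa)\gamma^{2/3}+o(\gamma^{2/3})$.

(b) The function $\theta_c$ is strictly decreasing, positive for small $\kappa$ and negative for large $\kappa$. Consequently
$$\lim_{\gamma\to0}\gamma^{-2/3}\lambda_c(\gamma)=\kappa_c:=\inf\{\kappa:\theta_c(\kappa)<0\}\in(0,\infty).$$

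**Theorem 2 (Kac model).**

(a) For $d=2$, $t_c$ is finite and
$$\beta_c=1+\gamma^2\Big(\frac{\log\gamma^{-1}}{\pi D}+c_J+t_c+o(1)\Big),\qquad c_J=\int\Big(\frac{\hat J(k)^2}{1-\hat J(k)}-\frac{2\cdot1_{D|k|^2\le2}}{D|k|^2}\Big)\frac{dk}{(2\pi)^2}.$$

(b) For $d\ge3$, $\beta_c$ equals $1+\sum_{j\ge2}J_\gamma^{*j}(0)$ up to an error $O(\gamma^6\log\gamma^{-1})$ if $d=3$, and $O(\gamma^{2d})$ if $d\ge4$.

**Theorem 3 (the question of [CCP]).** In the layered model with any fixed $\beta,\lambda>0$, the magnetization $m^*$ converges as $\gamma\to0$ to the largest solution $m_0(\beta)$ of
$$m=\frac{\sinh\beta m}{\sqrt{\sinh^2\beta m+e^{-4\beta\lambda}}}.$$

The simplest form of our criterion for order is of independent interest.

**Theorem 4.** Consider couplings $\beta p$ on $\mathbb Z^d$, where $p\ge0$ is even, summable, and positive at two linearly independent vectors $z_1,z_2$. For $\beta<\beta_c$,
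$$\sum_x\frac{G(x)}{1+\|x\|}\le\frac C{\beta_c-\beta},$$
where $C$ depends only on $z_1,z_2$ and a lower bound for $p(z_1),p(z_2)$. Moreover, $\beta_c$ is continuous at $p$ for the $\ell^1$ topology on even nonnegative interactions.

### Method and conventions

The Riccati inequality (Lemma 6) was suggested by the Lebowitz–Pfister proof of positive surface tension [LP, Se]. The Harnack inequality (2.6), a relative of the Aizenman–Graham inequality [AG], makes it uniform in $\gamma$. The a priori bounds of Section 4 are in the spirit of the skeleton inequalities used in [BFS, CMP], but they hold all the way to $\beta_c$. Together these estimates let us exchange the scaling limit and the infinite-volume limit.

We use the Griffiths, Ginibre, FKG, GHS, Gaussian and Simon–Lieb inequalities freely. We also use sharpness [ABF, DT]: $\beta_c=\sup\{\beta:\chi<\infty\}=\inf\{\beta:m^*>0\}$, with exponential decay below $\beta_c$ for finite-range interactions. If $p$ is a probability, then $\chi\ge(\beta_c-\beta)^{-1}$ below $\beta_c$.

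Throughout, $I$ is the unit mass at $0$, and $p^j$ and $J_\gamma^j$ are convolution powers.

## 2. Correlation inequalities

Consider a finite graph with couplings $\mathsf J\ge0$. Let $G_H$ be the two-point function of the model restricted to a vertex set $H$, set to $0$ if an argument lies outside $H$. With $U_4$ the fourth Ursell function, define
$$W(xu|yv)=G(x,u)G(y,v)+\tfrac12U_4(x,u,y,v).$$
Then $\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle=W(xu|yv)+W(xv|yu)$.

**Lemma 5.**

(a) With $e_u=\sum_w\mathsf J_{uw}G(u,w)$,
$$G(x,u)\le1_{x=u}+\sum_w\mathsf J_{uw}G(x,w)\le(1+e_u)G(x,u).$$

(b) There is a positive measure $\nu_{yv}$ on vertex sets $C$, of mass $G(y,v)$, such that $\nu_{yv}(C\ni z)=G(y,z)G(z,v)$ and
$$W(xu|yv)=\sum_C\nu_{yv}(C)G_{C^c}(x,u),\qquad\sum_{C\ni z}\nu_{yv}(C)G_{C^c}(x,u)\le G(z,v)W(xu|yz).$$
In particular, $0\le W(xu|yv)\le G(x,u)G(y,v)$.

(c) If $0\le \mathsf J'\le\mathsf J$, the corresponding matrices satisfy $G\le G'+G'(\mathsf J-\mathsf J')G$ entrywise, and also the transposed inequality.

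*Proof.* (a) The case $x=u$ is immediate. Otherwise delete $u$, and let $f(s)$ be the magnetization at $x$ in the field $(s\mathsf J_{uw})_w$. Then $f(0)=0$ and $f(1)=G(x,u)$. By GHS $f$ is concave, so $f'(1)\le f(1)\le f'(0)$. Finally,
$$f'(1)=\sum_w\mathsf J_{uw}\big(G(x,w)-G(x,u)G(u,w)\big),\qquad f'(0)\le\sum_w\mathsf J_{uw}G(x,w).$$

(b) We use pairs of random currents $n_1,n_2$, with weights divided by $Z^2$. Connections refer to $n_1+n_2$. Let $\nu_{yv}(C)$ be the weight of the pairs with sources $(yv,\emptyset)$ in which the cluster of $y$ is $C$. The switching lemma gives the formula for $\nu_{yv}(C\ni z)$.

By Aizenman's formula for $U_4$ [A], $W(xu|yv)$ is the weight of the pairs with sources $(yv,xu)$ and $x\not\leftrightarrow y$. Conditioning on the cluster of $y$ gives the identity. The sum over $C\ni z$ adds the constraint $y\leftrightarrow z$. Conditioning instead on the cluster of $x$, and switching in its complement, turns this sum into
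$$\sum_{C}\nu_{xu}(C)G_{C^c}(y,z)G_{C^c}(z,v)\le G(z,v)W(xu|yz).$$

(c) A similar inequality appears in [DMPS]. Split each edge into an old edge with coupling $\mathsf J'$ and a new edge with coupling $\mathsf J-\mathsf J'$. Let $n_1$ live on all edges and $n_2$ on the old ones. By switching on a subgraph [ADS, Lemma 2.2], $G(x,y)-G'(x,y)$ is the normalized weight of the pairs with sources $(xy,\emptyset)$ in which $x$ and $y$ are not joined by old edges.

In such a pair, $n_1$ is positive on some new edge $ab$ with $a$ joined to $x$ by old edges. Remove one unit of current from $ab$ and switch the sources $x,a$ to $n_2$. This bounds the contribution of $(a,b)$ by $G'(x,a)(\mathsf J-\mathsf J')_{ab}G(b,y)$. ∎

Now take couplings $\beta p$ on $\mathbb Z^d$ with $\beta<\beta_c$. Inequalities between $G$ and $W$ pass to this limit from finite boxes, by dominated convergence. Set
$$F_y(z)=\sum_vW(0,v+z\,|\,y,v)\ge0.$$
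Then $G(y)$ is locally Lipschitz in $\beta$, and
$$\partial_\beta G(y)=(p*F_y)(0)\le(p*G*G)(y).\tag{2.1}$$
Since $U_4$ is symmetric,
$$F_y(z)-F_y(-z)=(G*G)(y+z)-(G*G)(y-z).\tag{2.2}$$

Suppose further that $p$ is a finitely supported even probability with $p(0)=0$. Put
$$u_j=(p^j*G)(0),\qquad e=\beta u_1,\qquad r=\frac\beta{1+e},\qquad\mu=1+e-\beta.$$
Lemma 5(a) and Griffiths' inequality give, for every $H$ and every $u\in H$,
$$G_H(x,u)\ge\frac r\beta1_{x=u}+r\sum_wp(w-u)G_H(x,w).\tag{2.3}$$
Summing this with $H=\mathbb Z^d$ shows that $\mu\ge1/\chi$. Hence $0<1-r\le\mu$.

Let $\Omega$ be any set of $n$-step paths $(X_0=z,\dots,X_n)$, and let $p(X)$ be the product of the step probabilities. Then
$$F_y(z)\ge r^n\sum_{X\in\Omega}p(X)\Big[F_y(X_n)-\sum_{j<n}G(X_j)F_y(X_n-X_j)\Big].\tag{2.4}$$
To see this, iterate (2.3) to get
$$G_{C^c}(0,v+z)\ge r^n\sum_{X\in\Omega}p(X)\Big(1-\sum_{j<n}1_{v+X_j\in C}\Big)G_{C^c}(0,v+X_n).$$
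Then integrate against $\nu_{yv}$, apply Lemma 5(b), and sum over $v$.

Taking all one-step paths in (2.4) gives
$$F_y\ge r\,p*F_y-r\,(p*F_y)(0)\,G.\tag{2.5}$$
Thus $f_j=(p^j*F_y)(0)$ satisfies $rf_{j+1}\le f_j+ru_jf_1$. Iterating, we obtain the **Harnack inequality**
$$r^{n-1}(p^n*F_y)(0)\le\Big(1+\sum_{j=1}^{n-1}u_j\Big)\,\partial_\beta G(y).\tag{2.6}$$

## 3. The Riccati inequality

Let $K$ be an even probability on $\mathbb Z^d$, and let $\Pi:\mathbb R^d\to\mathbb R^2$ be linear. Assume that under $K$ the vector $\Pi z$ has identity covariance and length at most $\rho$. For lattice points, write
$$|x|=\|\Pi x\|,\qquad[x]=(R^2+|x|^2)^{1/2},\qquad S=\sum_x\frac{G(x)}{[x]},$$
where $R=R(\rho)\ge2\rho$ is a sufficiently large constant.

**Lemma 6.** For $\beta<\beta_c$,
$$S^2\le40\rho\sum_y[y]^{-1}(K*F_y)(0).$$
Consequently, if $(K*F_y)(0)\le A'\partial_\beta G(y)$ for all $y$ on an interval $[\beta_1,\beta_2)\subset[0,\beta_c)$, then
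$$S(\beta_1)\le\frac{40\rho A'}{\beta_2-\beta_1}.\tag{3.1}$$

*Proof.* Let $\Phi(a,b)=\log([a]+[b])$ and
$$A_y(u,v)=K(v-u)\big(\Phi(v,u-y)-\Phi(u,v-y)\big).$$
This is antisymmetric in $(u,v)$, while $U_4$ is symmetric. With $a=u$, $b=v-y$ and $z=v-u$, it follows that
$$\sum_{y,u,v}A_y(u,v)W(0u|yv)=\sum_{a,b}G(a)G(b)\sum_zK(z)\big(\Phi(a+z,b-z)-\Phi(a,b)\big).\tag{3.2}$$
The increment of $\Phi$ is at most $2\rho/([a]+[b]-2\rho)$ in absolute value, and $[y]\le[a]+[b]+\rho$. Hence $|A_y(u,v)|\le5\rho K(v-u)/[y]$. Since $W\ge0$, the left side of (3.2) is at most $5\rho\sum_y[y]^{-1}(K*F_y)(0)$.

On the right side, expand in $\Pi z$. The first-order term vanishes. As a function on $\mathbb R^2$, $[\cdot]$ has gradient of length at most $1$ and Laplacian at least $1/[\cdot]$. The second-order term is therefore
$$\frac12\left(\frac{\Delta[a]+\Delta[b]}{[a]+[b]}-\frac{\|\nabla[a]-\nabla[b]\|^2}{([a]+[b])^2}\right)\ge\frac1{4[a][b]}+\frac{\nabla[a]\cdot\nabla[b]}{([a]+[b])^2}.$$
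The last term is odd in $a$, so it sums to zero against $G(a)$. The Taylor remainder is at most
$$\frac{C\rho^3}{\min([a],[b])^2([a]+[b])}\le\frac{C\rho^3}{R[a][b]}.$$
For large $R$, the right side of (3.2) is thus at least $S^2/8$. Finally, (3.1) follows by integrating $S^2\le40\rho A'\partial_\beta S$. ∎

**Proof of Theorem 4.** Take $K$ uniform on $\{\pm z_1,\pm z_2\}$, and let $\Pi z_1,\Pi z_2$ be orthogonal of length $\sqrt2$. Then $K\le A'p$, so (2.1) and (3.1) give the bound.

Now let $p_n\to p$ in $\ell^1$. If $\beta>\beta_c(p)$, then $G\ge(m^*)^2>0$, because the free state is the average of the plus and minus states [R]. So the sum in the theorem diverges for $p$. This sum is a supremum of finite-volume quantities, so for $p_n$ it tends to infinity. The bound then gives $\limsup\beta_c(p_n)\le\beta$.

If $\beta<\beta_c(p)$, apply Lemma 5(c) in finite volume to $\beta p\le\beta\max(p,p_n)$. For large $n$ it bounds the susceptibility of $p_n$ by $\chi/(1-\beta\chi\|p_n-p\|_1)$. Hence $\liminf\beta_c(p_n)\ge\beta$. ∎

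## 4. The critical window

Let $p$ be a finitely supported even probability with $p(0)=0$. For an integer $N$, put
$$s_0=1-\tfrac1N,\qquad\epsilon_j=\|p^j\|_\infty,\qquad a_i=\sum_{j\ge i}s_0^j\epsilon_j,\qquad\tau=\sum_{j\ge2}s_0^jp^j(0),\qquad\xi=\beta-1-\tau.$$
We use two hypotheses.

* **(H1)** $\sum_{i\ge1}a_i^2\le g^2/N$.
* **(H2)** There are $K,\Pi,\rho$ as in Section 3 with $K\le Ap^N$ and $N\sum_xp(x)|x|^2\le\rho^2$.

Since $\epsilon_j$ is nonincreasing, $a_{i+N}\le a_i/2$, and $a_i\ge(n-i+1)\epsilon_n/4$ for $i\le n\le N$. Hence (H1) implies
$$\tau\le\frac g{\sqrt N},\qquad\sum_jjs_0^j\epsilon_j=\sum_ia_i\le2g,\qquad\epsilon_n\le\frac{7g}{n^2}\quad(n\le N).\tag{4.1}$$

**Proposition 7.** There is an absolute constant $g_0>0$ with the following property. Assume (H1) with $g\le g_0$, and let $T\ge2$ and $N\ge N_0(g,T)$. Suppose $s_0\le\beta<\beta_c$ and $\xi\le T/N$.

(i) We have $G\le I+M*G$ for an even kernel $M=bp+B\ge0$ such that
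$$\|M\|_1\le1+0.7\xi+Cg^2/N,\qquad 0\le B(z)\le C(p*G)(z)\Big(\sum_{j\ge1}s_0^jp^j(z)\Big)^2.$$

(ii) If $|\xi|\le T/N$, then $\|p^2*G\|_\infty\le C_T(a_1+1/N)$, and for all $n\ge1$ and all $y$,
$$(p^n*F_y)(0)\le C_T\exp(C_Tn/N)\,\partial_\beta G(y).\tag{4.2}$$

(iii) If $\xi=1/N$, then $u_n\ge1/(2N)$ for some $n\in[cN,N]$.

*Proof.* Let $h=\beta\sum_wp(w)\sigma_w$ and $q=\langle h^2\rangle=\beta^2u_2$. Since $e=\langle h\tanh h\rangle$, the Gaussian inequality gives $q-q^2\le e\le q$. Note also that $e=\mu+\xi+\tau$.

We first assume
$$q^2\le g/N,\tag{4.3}$$
and remove this assumption in Step 4. Under (4.3), the numbers $q,\mu,\xi,\beta-1$ tend to $0$ uniformly as $N\to\infty$.

*Step 1: the random-walk part of $G$.* Put $s=\min(r,s_0)\le\beta$ and
$$G_0=\frac s\beta\sum_{j\ge0}s^jp^j,\qquad\Gamma=\beta p*G_0=\sum_{j\ge1}s^jp^j,\qquad Q=G-G_0,\qquad\bar q=\beta^2(p^2*Q)(0).$$
By (2.3), $Q\ge0$ and $Q\ge s\,p*Q$. Hence
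$$s^ju_j\le a_j+\bar q\qquad(j\ge2).\tag{4.4}$$
Also $\bar q=q-(\beta/s)\Gamma(0)\le q-\Gamma(0)$. Since $s_0-s\le\mu$, (4.1) gives $\tau-\Gamma(0)\le4g\mu$. Therefore
$$0\le\bar q\le(1+4g)\mu+\xi+q^2.\tag{4.5}$$

*Step 2: an upper bound for $G$.* Iterating (2.3) in $C^c$ and bounding the paths that meet $C$, we get
$$G_{C^c}(x,y)\ge G_0(x-y)-\frac\beta s\sum_{z\in C}G_0(x-z)G_0(z-y).$$
In a finite box one adds the exterior of the box to $C$; its contribution vanishes in the limit. By Lemma 5(b),
$$\begin{aligned}-\tfrac12U_4(w,v,x,y)&=\sum_C\nu_{wv}(C)\big(G(x,y)-G_{C^c}(x,y)\big)\\&\le G(w,v)Q(x-y)+\frac\beta s\sum_zG(w,z)G(z,v)G_0(x-z)G_0(z-y).\end{aligned}\tag{4.6}$$

The function $h-h^3/3+2h^5/15-\tanh h$ is odd and increasing. For $v\ne0$ we have $G(v)=\langle\sigma_v\tanh h\rangle$. So FKG gives
$$G(v)\le I(v)+\langle\sigma_v(h-h^3/3+2h^5/15)\rangle.$$
Here $\langle\sigma_vh^5\rangle\le15q^2\langle\sigma_vh\rangle$ and $\langle\sigma_vh^3\rangle=3q\langle\sigma_vh\rangle+U_4(h,h,h,\sigma_v)$. Using (4.6), we obtain $G\le I+M*G$ with
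$$b=\beta\big(1-q+2q^2+\tfrac23\bar q\big),\qquad B(z)=\frac{2\beta^2}{3s}(p*G)(z)\Gamma(z)^2.$$

Since $\Gamma(z)^2\le2\sum_{i\ge1}a_is^ip^i(z)$, (4.4) yields
$$\|B\|_1\le C\sum_ia_i(a_i+\bar q)\le C(g^2/N+g\bar q).$$
Moreover $1-\beta+\beta q\ge\mu(1-q)$. For small $g$ and large $N$ it follows that
$$1-\|M\|_1\ge\mu(1-q)-0.7\bar q-C(q^2+g^2/N).$$
Inserting (4.5),
$$\frac1\chi\ge1-\|M\|_1\ge\frac\mu4-0.7\xi-C\Big(q^2+\frac{g^2}N\Big).\tag{4.7}$$

*Step 3: a lower bound on $u_n$.* Let $\Theta=\mu+|\xi|+1/N$ and $n=\lfloor c_0/\Theta\rfloor$, where $c_0$ is a small absolute constant. The previous steps give
$$\bar q\le2\Theta,\qquad 1-s\le\Theta,\qquad b\le1+\Theta,\qquad \|B\|_1\le C g\Theta.$$
The function $p^{2k}*G$ is positive definite, so for $j\geq 2$,
$$\|p^j*G\|_\infty\le u_{2\lfloor j/2\rfloor}\le s^{-j}(a_{j-1}+2\Theta).\tag{4.8}$$
Convolve $G\le I+M*G$ with $p^j$ and evaluate at $0$. For $2\le j<n$ this gives
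$$u_j\le p^j(0)+u_{j+1}+C\Theta(a_{j-1}+\Theta).$$
Sum over $j$. By (4.1), $\sum_{2\le j<n}p^j(0)\le\tau+Cg/N$. Since $\beta\le1+q$, we also have $u_2\ge q-2q^2\ge e-2g/N$. Hence, for $c_0$ and $g$ small,
$$u_n\ge\mu+\xi-C(g+c_0)\Theta\ge\mu+\xi-\Theta/10.\tag{4.9}$$

*Step 4: conclusion.* Suppose $\mu\ge10(|\xi|+1/N)$. Then
$$\mu/2\le u_n\le\epsilon_n\chi\le Cc_0^{-2}g\mu^2\chi.$$
But (4.7) gives $1/\chi\ge\mu/8$. These are incompatible when $g$ is small in terms of $c_0$. Therefore
$$\mu\le10(|\xi|+1/N).\tag{4.10}$$
Since $|\xi|\le\tau+T/N$, this yields $q\le2e\le C(\tau+T/N)\le Cg/\sqrt N$, which strictly improves (4.3).

At $\beta=s_0$, Lemma 5(a) gives $G\le\sum_j\beta^jp^j$, so $q\le\tau$ and (4.3) holds. By continuity in $\beta$, we have $q^2\le Cg^2/N$ on the whole range.

Now (i) follows from (4.7), and (iii) from (4.9) and (4.10). In case (ii), $\Theta\le CT/N$, so $1-r\le CT/N$. By (4.8) and the monotonicity of $\|p^j*G\|_\infty$ in $j$, we get the bound on $p^2*G$ and $\sum_{j<n}u_j\le C_T(1+n/N)$ for all $n$. Then (2.6) gives (4.2). ∎

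**Proposition 8.** Assume (H1) with $g\le g_0$ and $N\ge N_0(g)$. Then $\beta_c\ge1+\tau-Cg^2/N$. If also (H2) holds with $Ag\le c(\rho)$, then $\beta_c\le1+\tau+2/N$.

*Proof.* For the first claim we may assume $\beta_c\le1+\tau$. Let $\beta\uparrow\beta_c$ in $1/\chi\ge-0.7\xi-Cg^2/N$.

For the second, suppose $\beta_c>1+\tau+2/N$. By (4.2) and (3.1), $S\le C\rho AN$ at $\xi=1/N$. Take $n$ from Proposition 7(iii). Splitting the walk into two halves gives
$$[z]p^n(z)\le(R+2\rho)\epsilon_{\lfloor n/2\rfloor}\le C(\rho)g/N^2.$$
Thus $1/(2N)\le u_n\le C(\rho)gS/N^2\le C(\rho)Ag/N$, which is false for small $Ag$. ∎

### Application to the two models

Let $f_\gamma(k)=\hat J_\gamma(\gamma k)$ on $[-\pi/\gamma,\pi/\gamma]^d$. Riemann sums and summation by parts give the standard facts that $f_\gamma\to\hat J$ and
$$\begin{gathered}1-|f_\gamma(k)|\ge c\min(|k|^2,1),\qquad|f_\gamma(k)|\le C(1+|k|)^{-\min(d,2)},\\1-f_\gamma(k)=\tfrac12k\cdot D_\gamma k+O(|k|^4),\qquad D_\gamma=D\,\mathrm{Id}+O(\gamma).\end{gathered}\tag{4.11}$$
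Fourier inversion and Parseval then give $\|J_\gamma^j\|_\infty\le C\gamma^dj^{-d/2}$. To check (H1) we use Hardy's inequality $\sum a_i^2\le4\sum j^2s_0^{2j}\epsilon_j^2$.

**Kac model.** For a small fixed $\varepsilon$, let $N$ be the ceiling of
$$\varepsilon\gamma^{-2}\quad(d=2),\qquad\varepsilon\gamma^{-6}/\log\gamma^{-1}\quad(d=3),\qquad\varepsilon\gamma^{-2d}\quad(d\ge4).$$
Then (H1) holds with $g=C\sqrt\varepsilon$. Let $K$ be $p^N$ conditioned on the Euclidean ball of radius $\sqrt N/\gamma$, and let $\Pi$ be the normalized projection onto two coordinates. By the central limit theorem, (H2) holds with $A$ and $\rho$ bounded independently of $\varepsilon$. Hence $\beta_c=1+\tau+O(1/N)$.

For $d\ge3$,
$$0\le\sum_{j\ge2}p^j(0)-\tau\le C\gamma^d\sum_j\min(1,j/N)j^{-3/2}=O(1/N).$$
This proves **Theorem 2(b)**.

**Layered model.** Let $\delta=\gamma^{2/3}$, $\lambda=\kappa\delta$ and $N=\lceil\varepsilon/\delta\rceil$. Let $p$ be the interaction divided by $1+2\lambda$. Until the end of Section 6, $\beta$ therefore denotes $1+2\lambda$ times the original inverse temperature.

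Conditioning on the number of horizontal steps gives
$$\epsilon_j\le C\gamma j^{-1/2}+(2\lambda)^j.\tag{4.12}$$
So (H1) holds with $g=C\varepsilon^{3/2}$ for small $\gamma$. Let $K$ be the law of the $N$-step walk conditioned to make exactly one vertical step and to end in $\{|x_1|\le\sqrt N/\gamma\}$. If $\varepsilon\kappa\le2$, then (H2) holds with $\rho\le C$ and $A\le C/(\varepsilon\kappa)$. These constants depend only on $J$.

Thus the lower bound of Proposition 8 holds for $\varepsilon\le c$, and the upper bound holds for
$$\varepsilon\le\min(c,\,c\kappa^2,\,2/\kappa).\tag{4.13}$$

## 5. A uniform bound on the susceptibility

In Sections 5 and 6 we treat the two planar models together.

* For the Kac model, put $\delta=\gamma^2$ and rescale $x\mapsto\delta x$.
* For the layered model, rescale $x\mapsto(\delta^2x_1,x_2)$.

In both cases a site has rescaled volume $\delta^2$. Fix $\varepsilon$ as above, so that $c/\delta\le N\le1/\delta$ and $|x|$ is comparable to the rescaled length. Constants are uniform for $\kappa$ in compact subsets of $(0,\infty)$.

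A step of the walk has bounded rescaled length and variance $O(\delta)$. Also $\epsilon_j\le C\delta(j^{-1}+\delta)$. Splitting the walk into halves gives, for $j\ge2$,
$$(|z|+|z|^4)p^j(z)\le C\epsilon_{\lfloor j/2\rfloor}\big(\sqrt{\delta j}+(\delta j)^2\big).$$
Hence $\Gamma_\delta=\sum_{j\ge1}(1-\delta)^jp^j$ satisfies
$$(|z|+|z|^4)\Gamma_\delta(z)\le C\delta.\tag{5.1}$$
The bound on $\epsilon_j$ also gives $\Gamma_\delta(0)=\tau+O(\delta)$. By Proposition 8,
$$t_\gamma:=\frac{\beta_c-1-\Gamma_\delta(0)}\delta=O(1).\tag{5.2}$$

**Proposition 9.** For $0<\eta\le 1$, small $\gamma$ and $\beta=\beta_c-\eta\delta$, we have $\sum_x(1+|x|)G(x)\le C_\eta/\delta$.

*Proof.* Let $G'$ and $\chi'$ correspond to $\beta'=1+\tau-1/N<\beta_c$. There, Proposition 7(i) gives $\|M\|_1\le1-1/(2N)$, so $\chi'\le2N$. By (5.1),
$$\sum|z|^2M(z)\le C\delta+C\delta^2\chi'\le C\delta.$$
Since $G'\le\sum_kM^{*k}$ and $M$ is even, we get
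$$\sum_x(1+|x|^2)G'(x)\le C/\delta.\tag{5.3}$$
By monotonicity we may assume $\beta>\beta'$. Then $\beta-\beta'\le C\delta$. By (4.2) and (3.1), $S\le C/(\eta\delta)$.

For $\ell\ge R$, let $\Lambda=\{x:[x]\le\ell\}$. Let $G^\Lambda$ be the two-point function with inverse temperature $\beta$ on the edges inside $\Lambda$ and $\beta'$ on all other edges. Put $\alpha=I+(\beta-\beta')p*G$, so that $\sum_x\alpha(x)/[x]\le C/\eta$. The transposed form of Lemma 5(c), together with $G^\Lambda\le G$, gives
$$G^\Lambda(0,y)\le\sum_{x\in\Lambda}\alpha(x)G'(y-x).$$
Apply Lemma 5(c) again, now to $G^\Lambda$ and $G$, and sum over the endpoint. This gives $\chi\le\alpha(\Lambda)\chi'+\varphi(\ell)\chi$, where
$$\varphi(\ell)=(\beta-\beta')\sum_{x,y,z}\alpha(x)G'(y-x)p(z-y)\,1\{[x]\le\ell<\max([y],[z])\}.$$
The integral of the indicator against $d\ell/\ell$ is at most $(|y-x|+|z-y|)/[x]$. So (5.3) yields $\int_R^\infty\varphi(\ell)\,d\ell/\ell\le C/\eta$.

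Hence $\varphi(\ell)\le1/2$ for some $\ell\le R\exp(C/\eta)$. For this $\ell$ we have $\alpha(\Lambda)\le C\ell/\eta$, and therefore $\chi\le C_\eta/\delta$.

Finally, (2.1) gives $\partial_\beta\sum|x|G\le2\chi\sum|x|G+C\chi^2$. Gronwall's inequality on $[\beta',\beta]$ bounds the first moment. ∎

## 6. Identification of the critical point

Let $\mathbb T$ be the discrete torus with sides $\lfloor L/\delta\rfloor,\lfloor L/\delta\rfloor$ for the Kac model, and $\lfloor L/\delta^2\rfloor,L$ for the layered model. Let $V$ be its number of sites and $\chi^{\mathbb T}$ its susceptibility.

### Comparing the torus with the plane

**Lemma 10.** For $\beta<\beta_c$,
$$|G^{\mathbb T}(x)-G(x)|\le\sum_{x'\equiv x,\ x'\ne x}G(x'),$$
where $x'\equiv x$ means that the two points agree on $\mathbb T$. Consequently
$$\chi-\frac CL\sum_x|x|G(x)\le\chi^{\mathbb T}\le\chi.\tag{6.1}$$

For nearest-neighbour interactions, the upper bound on $G^{\mathbb T}$ was proved by another method in [LPS].

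*Proof.* Doubling one side of a torus gives a two-sheeted cover. Put $\iota_{uv}=1$ if the lifts of the edge $uv$ stay in their sheets, and $\iota_{uv}=-1$ if they cross. With $\sigma^\pm=(\sigma^1\pm\sigma^2)/2$, the Gibbs exponent on the cover is
$$\sum_{uv}2\mathsf J_{uv}(\sigma_u^+\sigma_v^++\iota_{uv}\sigma_u^-\sigma_v^-).$$
The set $H=\{\sigma^-\ne0\}$ has law proportional to $Z(H^c)Z^\iota(H)$. Here $Z$ and $Z^\iota$ are Ising partition functions with couplings $2\mathsf J$ and $2\iota\mathsf J$. The case $\iota\equiv1$ describes two independent tori.

By Griffiths' inequality, $Z(H\cup\{v\})/Z(H)$ increases with $H\not\ni v$. So $Z(H^c)Z(H)$ satisfies the FKG lattice condition. The ratio $Z^\iota(H)/Z(H)$ is the random-cluster probability on $H$ that no open cycle has an odd number of crossed edges. It therefore decreases with $H$. By FKG, $H$ is stochastically smaller on the cover than for two independent tori.

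Given $H$, the correlation of $\sigma^+$ decreases with $H$. The correlation of $\sigma^-$ is bounded in absolute value by its value for $\iota\equiv1$, which increases with $H$. Let $\tilde G$ be the two-point function of the cover, and let $x^1,x^2$ be the lifts of $x$. We conclude that
$$|\tilde G(x^1)-\tilde G(x^2)|\le G^{\mathbb T}(x)\le\tilde G(x^1)+\tilde G(x^2).$$
Iterate, doubling the two sides alternately. For $\beta<\beta_c$, the torus two-point functions converge to $G$ in $\ell^1$, by uniqueness of the Gibbs state and the Simon–Lieb inequality. This proves the first claim. Summing over a centred fundamental domain gives (6.1). ∎

### The scaling limit on a torus

Let $\tau_L=\sum_{x\equiv0}\Gamma_\delta(x)$. By (5.1) and the bound on $\epsilon_j$,
$$0\le\tau_L-\Gamma_\delta(0)\le C\delta L^{-4},\qquad\tau_L=O(\delta\log\delta^{-1}).\tag{6.2}$$

**Proposition 11.** Fix $L$ and $t$, and let $\beta=1+\tau_L+t\delta$. Then $\delta\chi^{\mathbb T}\to\mathcal X_L(t)$ as $\gamma\to0$.

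For isotropic planar kernels this is essentially the result of [HI]. We give a direct proof that covers both models.

*Proof. Step 1: a Gaussian representation.* Regard $p$ as a symmetric matrix on $\mathbb T$, with positive and negative parts $p_\pm$. Let $\zeta=\phi+i\psi$, where $\phi,\psi$ are independent centred Gaussian fields with covariances $\beta p_+,\beta p_-$. Then $E\exp(\sigma\cdot\zeta)=\exp(\beta\sigma\cdot p\sigma/2)$. Summing over $\sigma$ produces the weight $\prod_x\cosh\zeta_x$.

Put $a=(1-\delta)/\beta$. Since $\phi\perp\psi$, the factor $\exp(a\sum\zeta_x^2/2)$ is real, and we absorb it into the Gaussian law. After this change, $\phi$ and $\psi$ are independent, and their spectral densities are the positive and negative parts of
$$\hat C=\frac{\beta\hat p}{1-(1-\delta)\hat p}.$$
The zero mode $\zeta_*=V^{-1/2}\sum_x\zeta_x$ is real. Gaussian integration gives
$$\beta+\beta^2\chi^{\mathbb T}=\frac{E[\zeta_*^2Y]}{E[Y]},\qquad Y=\prod_x\cosh(\zeta_x)\exp(-a\zeta_x^2/2).\tag{6.3}$$

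We have $v:=E\zeta_x^2=\tau_L/a$, so $1-a-v=(t+1+o(1))\delta$. Where $\max|\zeta_x|\le1$, Taylor expansion gives
$$\log Y=c_*-U(\zeta)+O\Big(\sum_x|\zeta_x|^6\Big),\qquad U(\zeta)=\sum_x\Big(\frac{:\!\zeta_x^4\!:}{12}-\frac{1-a-v}2:\!\zeta_x^2\!:\Big).\tag{6.4}$$
Here $c_*$ is a real constant of size $O(\log^2\delta)$. Each field is Wick ordered with respect to its own variance.

*Step 2: the main term.* In rescaled momenta, $\delta^{-1/2}\zeta$ has spectral density $\hat c=\delta\hat C$. By (4.11),
$$\hat c(k)\to\frac1{1+\omega(k)},\qquad|\hat c(k)|\le C(1+|k|)^{-d'},\qquad\hat c(k)>0\ \text{ for }|k|\le c\delta^{-1/2}.$$
Here $d'\in\{1,2\}$ is the number of continuous directions. In particular, $\|\hat c\,1_{|k|>n}\|_{\ell^{4/3}}\le Cn^{-1/4}$.

For independent stationary Gaussian fields $X_i$ with spectral densities $\hat c_i$, and $\sum n_i\le4$, the Hölder and Hausdorff–Young inequalities give
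$$E\Big(\delta^2\sum_x\prod_i:\!X_i(x)^{n_i}\!:\Big)^2\le C\prod_i\|\hat c_i\|_{\ell^{4/3}}^{n_i}.$$
Let $\phi_n$ consist of the modes $|k|\le n$ of $\phi$. The binomial formula for Wick powers yields, uniformly in $\gamma$ and $n\geq 2$,
$$\|U(\zeta)-U(\phi)\|_2\le C\delta^{1/16},\qquad\|U(\phi)-U(\phi_n)\|_2\le Cn^{-1/8}.$$
The variance of $\delta^{-1/2}\phi_n$ is $O(\log n)$, so also $U(\phi_n)\ge-C\log^2n$.

We now apply Nelson's argument [Si, Ch. V]. Hypercontractivity gives
$$P\big(U(\phi)<-C\log^2n-1\big)\le C\exp(-cn^{c}),$$
so $E\exp(-2U(\phi))$ is bounded. For fixed $n$, $U(\phi_n)$ is a polynomial in finitely many Gaussian modes whose rescaled variances converge. Therefore
$$Ee^{-U(\phi)}\to Ee^{-U_t},\qquad E[\delta\zeta_*^2e^{-U(\phi)}]\to\mathcal X_L(t)\,Ee^{-U_t}.\tag{6.5}$$

Let $\mathcal G$ be the event that $\max|\zeta_x|\le\delta^{2/5}$ and $|U(\zeta)-U(\phi)|\le\delta^{1/32}$. We have $E|\zeta_x|^2=O(\delta\log\delta^{-1})$. Gaussian tails and hypercontractivity thus give $P(\mathcal G^c)\le\exp(-\delta^{-c})$. On $\mathcal G$, (6.4) gives $Y=e^{c_*-U(\phi)}(1+o(1))$ uniformly.

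*Step 3: large fields.* By Hölder's inequality, the contribution of $\mathcal G^c$ to (6.3) is negligible once we show
$$E|Y|^{3/2}\le\exp(C\log^2\delta).\tag{6.6}$$
Since $|\cosh\zeta|^2=\cosh^2\phi-\sin^2\psi$, the logarithm of the modulus of one factor of $Y$ is at most
$$-\Big(\frac{\phi^2}2-\log\cosh\phi\Big)+\frac{|1-a|}2(\phi^2+\psi^2)+\frac12\Big(\psi^2-\frac{\sin^2\psi}{\cosh^2\phi}\Big).$$
The first bracket is at least $c\min(\phi^2,\phi^4)$. The last is at most $\min(\psi^2,\psi^4+\psi^2\tanh^2\phi)$. By Young's inequality, the whole expression is at most
$$C(1-a)^2+\min(C\psi^4,\,0.51\psi^2).$$

For a small fixed $\eta$, the minimum is at most $f(\psi)^2$, where $f(\psi)=\frac34(\sqrt{\psi^2+\eta^2}-\eta)$. The function $\mathcal F=(\sum_xf(\psi_x)^2)^{1/2}$ is $\frac34$-Lipschitz, and $E\mathcal F^2\le C\sum_xE\psi_x^4\le C\log^2\delta$. The covariance of $\psi$ has norm at most $\beta/(2-\delta)\le0.51$. Gaussian concentration gives
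$$P(\mathcal F>E\mathcal F+u)\le\exp(-1.7u^2).$$
Together with $V(1-a)^2=O(\log^2\delta)$, this proves (6.6). The proposition follows from (6.3) and (6.5). ∎

### Proof of Theorems 1(a) and 2(a)

By (5.2), it suffices first to identify any subsequential limit $t_*$ of $t_\gamma$. Take $\beta=1+\tau_L+t\delta$.

Suppose $t<t_*$. By (6.2), there is $\eta>0$ such that $\beta\le\beta_c-\eta\delta$ for all large $L$ and small $\gamma$ in the subsequence. Propositions 9 and 11 and (6.1) give $\mathcal X_L(t)\le C_\eta$ for all large $L$.

Suppose $t>t_*$. Then $\beta\ge\beta_c-\eta\delta$ for every $\eta>0$. At $\beta_c-\eta\delta$ we have $\chi\ge1/(\eta\delta)$. Monotonicity of $\chi^{\mathbb T}$ and the same three results give
$$\mathcal X_L(t)\ge\frac1\eta-\frac{C_\eta}L.$$
Since $\eta$ is arbitrary, $\mathcal X_L(t)\to\infty$.

Thus $t_*=t_c$, and
$$\beta_c=1+\Gamma_\delta(0)+t_c\delta+o(\delta).$$
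It remains to expand
$$\Gamma_\delta(0)=\int_{[-\pi,\pi]^2}\frac{(1-\delta)^2\hat p^2}{1-(1-\delta)\hat p}\,\frac{dk}{(2\pi)^2}.$$

For the layered model, pass to rescaled momenta, with $|k_1|\le\pi\delta^{-2}$. By (4.11), the integrand of $\Gamma_\delta(0)/\delta$ converges to $(1+\omega)^{-1}$ and is at most $C(1+k_1^2)^{-1}+C\delta^3$. So the integral converges. Dividing $\beta_c$ by $1+2\kappa\delta$ gives Theorem 1(a).

For the Kac model, use the variable of (4.11), and subtract
$$\frac{(1-\delta)^2\,1_{D|k|^2\le2}}{\delta+(1-\delta)k\cdot D_\gamma k/2}$$
from the integrand of $\Gamma_\delta(0)/\delta$. The difference is bounded by $C(1+|k|)^{-4}$, and its integral tends to $c_J$. The subtracted term contributes $(\pi D)^{-1}\log\gamma^{-1}+o(1)$. ∎

## 7. Proof of Theorem 1(b)

We return to the original parameters $\beta$ and $\lambda=\kappa\delta$ of the layered model.

**Small $\kappa$.** Let $\kappa\le1$ and $N=\lceil\varepsilon/\delta\rceil$. A walk of at most $N$ steps makes no vertical step with probability at least $c$. The Chebyshev and Cauchy–Schwarz inequalities then give $p^{2j}(0)\ge c\gamma/\sqrt j$ for $2j\le N$. Hence $\tau\ge c\sqrt\varepsilon\,\delta$, whereas $g^2/N\le C\varepsilon^2\delta$. For a small fixed $\varepsilon$, Proposition 8 gives $\theta_c(\kappa)\ge c'-2\kappa$, with $c'>0$ independent of $\kappa$.

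**Large $\kappa$.** The choice $\varepsilon=2/\kappa$ satisfies (4.13). Then $2/N\le\lambda$, and (4.12) gives $\tau\le C(\gamma\sqrt N+\lambda^2)$. Proposition 8 gives $\theta_c(\kappa)\le C\kappa^{-1/2}-\kappa$.

**Strict monotonicity.** Let $\kappa$ range over a compact subset of $(0,\infty)$, so that $\beta_c=1+O(\delta)$. We claim that, for $\beta<\beta_c$ with $\beta=1+O(\delta)$,
$$\partial_\beta\chi\le C_1(\partial_\lambda\chi+\chi/\delta).\tag{7.1}$$
Let $w=\sum_yF_y$, which is even, and let $\mathbf e=(0,1)$. As in (2.1),
$$\partial_\beta\chi=(J_\gamma*w)(0)+2\lambda w(\mathbf e),\qquad\partial_\lambda\chi=2\beta w(\mathbf e).$$
Put $\mathcal E=\partial_\beta\chi+\chi/\delta$. Applying the first inequality of Lemma 5(a) in $C^c$, and then Lemma 5(b), gives
$$w\le\chi+\beta(1+2\lambda)\,p*w.\tag{7.2}$$

*A pointwise bound on $w$.* Let $n_0=\lfloor1/\delta\rfloor$. The local limit theorem for $J_\gamma$, which follows from (4.11), gives $p^{n_0}\ge c\delta^2$ on any fixed rescaled ball. By convolution, $p^{kn_0}\ge c^k\delta^2$ on $\{|z|\le k\}$. So (4.2) yields
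$$\delta^2\sum_{|z|\le k}w(z)\le C\exp(Ck)\,\mathcal E.$$
Walks of at most $n_0$ steps have uniformly bounded exponential moments of every order. Splitting the walk into halves gives $p^{n_0}(z)\le C_b\delta^2\exp(-b|z|)$ for every $b$. Iterating (7.2) $n_0$ times, we obtain
$$w(z)\le C\exp(C|z|)\,\mathcal E.\tag{7.3}$$

*A lower bound on $w(\mathbf e)$.* By (7.2) and (7.3),
$$(J_\gamma^j*w)(0)\le(J_\gamma^{j+1}*w)(0)+C\delta\mathcal E\qquad(j\le n_0).$$
For $n=\lfloor\eta/\delta\rfloor$ with fixed $\eta\in(0,1)$, it follows that
$$(J_\gamma^{n-1}*w)(0)\ge\partial_\beta\chi-C\eta\mathcal E.$$

Sum (2.4) over $y$, with $z=\mathbf e$. Let $\Omega$ consist of the paths that make exactly one vertical step, which is downward and is not the first step. Then $r^np(\Omega)\ge c\eta$, and given $\Omega$ the endpoint $X_n$ has law $J_\gamma^{n-1}$.

Here $\epsilon_1,a_1=O(\delta)$. So Lemma 5(a), applied twice, and Proposition 7(ii) give $G\le I+C\delta$. Given the time of the vertical step, $X_j$ and $X_n-X_j$ are independent, and $P(X_j=0)\le C\gamma\le C\delta$. By (7.3), the subtracted sum in (2.4) has conditional mean at most $Cn\delta\mathcal E$. Therefore
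$$\partial_\beta\chi-C\eta\mathcal E\le\frac C\eta\,w(\mathbf e).$$
Choosing $\eta$ small proves (7.1).

*Conclusion.* Let $\kappa_1<\kappa_2$, and take $\beta_0$ just below the critical point at $\lambda=\kappa_2\delta$. Consider the segment
$$(\beta,\lambda)=(\beta_0+s/C_1,\ \kappa_2\delta-s),\qquad0\le s\le(\kappa_2-\kappa_1)\delta.$$
As long as it is subcritical, (7.1) gives $\partial_s\log\chi\le1/\delta$. The set $\{\chi<\infty\}$ is open by Lemma 5(c), and $\chi$ is lower semicontinuous. So the whole segment is subcritical. By Theorem 1(a),
$$\theta_c(\kappa_1)\ge\theta_c(\kappa_2)+(\kappa_2-\kappa_1)/C_1.$$
Hence $\theta_c>0$ below $\kappa_c$ and $\theta_c<0$ above it. By Theorem 1(a), for small $\gamma$ the point $\beta=1$ is subcritical when $\kappa<\kappa_c$ and supercritical when $\kappa>\kappa_c$. Since $m^*$ is monotone in $\lambda$, this proves $\gamma^{-2/3}\lambda_c(\gamma)\to\kappa_c$. ∎

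## 8. Proof of Theorem 3

Work on $(\mathbb Z/L\mathbb Z)^2$ with $L$ odd and $V=L^2$. Limits are taken as $L\to\infty$ and then $\gamma\to0$. Let $\Psi(H)$ be the pressure of the nearest-neighbour chain with coupling $\beta\lambda$ in a field $H$, and put
$$P(b,H)=\max_m\{\Psi(bm+H)-bm^2/2\}.$$
The function $\Psi'(H)=\sinh H/(\sinh^2H+e^{-4\beta\lambda})^{1/2}$ is strictly concave for $H>0$. So the maximizers at $(b,H)=(\beta,0)$ are $\pm m_0$. At that point $\partial_bP=m_0^2/2$ and $\partial_H^+P=m_0$. Also $m_0$ is continuous in $\beta$.

**The pressure.** Replace the horizontal couplings by a kernel $\mathcal A$ with $\hat{\mathcal A}\le b$ everywhere, where $b>0$, and $\hat{\mathcal A}\le o(1)$ for $|k_1|\ge\gamma^{3/4}$. We claim that the pressure is at most $P(b,H)+o(1)$.

Cut the rows into blocks of length comparable to $\gamma^{-1/2}$, and let $\bar\sigma$ be the block average. By Poincaré's inequality, block averaging changes a function with frequencies $|k_1|\le\gamma^{3/4}$ by $o(1)$ in relative $\ell^2$ norm. Hence $\sigma\cdot\mathcal A\sigma\le b\|\bar\sigma\|_2^2+o(V)$.

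Next, $\|\bar\sigma\|_2^2/2$ is the maximum of $\sum_x(m_x\sigma_x-m_x^2/2)$ over the $e^{o(V)}$ possible block profiles $m$. For fixed $m$, the columns are independent chains. A chain with fields $H_i$ and zero-field transfer matrix $\mathsf T$ has partition function
$$\operatorname{Tr}\prod_i\big(\mathsf T^{1/2}e^{H_i\sigma}\mathsf T^{1/2}\big)\le2\prod_ie^{\Psi(H_i)},$$
because the $i$th factor has norm $e^{\Psi(H_i)}$. This proves the claim.

For $\mathcal A=\beta J_\gamma$, Jensen's inequality with respect to independent chains gives the matching lower bound. So the pressure converges to $P(\beta,H)$. This extends the theorem of [CCP] to all $\lambda$. By convexity in $H$, $\limsup_\gamma m^*\le m_0$.

**Order at low frequencies.** Choose $\ell=\lfloor c/\gamma\rfloor$ so that $J_\gamma\ge c'\gamma$ on $(0,2\ell)$. Put $\vartheta(k)=(1-\ell^2k_1^2)_+$. By (4.11), $1-\vartheta\le C(1-\hat J_\gamma)$. For small $s>0$, the claim thus applies to $\hat{\mathcal A}=\beta\hat J_\gamma-s\vartheta$ with $b=\beta-s$.

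By Jensen's inequality, this perturbation lowers the pressure by at most $\frac s{2V}\sum_k\vartheta\hat G$. Letting $s\to0$ last, we get
$$\liminf_\gamma\liminf_L\frac1V\sum_k\vartheta(k)\hat G(k)\ge m_0(\beta)^2.\tag{8.1}$$

**An averaged infrared bound.** Formulas (2.1) and (2.2) hold on the torus for all $\beta$. Let $\nu$ be an even probability such that $\nu(\cdot-z_0)$ is at most $C$ times the interaction. Since $F_y\ge0$,
$$(\nu*G*G)(y-z_0)-(\nu*G*G)(y+z_0)\le C\partial_\beta G(y).$$
Sum over $y=z_0,3z_0,\dots,(2n-1)z_0$, and integrate in $\beta$ using $0\le G\le1$. If $\hat\nu\ge0$, this gives
$$\int_0^\infty\frac1V\sum_k\hat\nu(k)\big(1-\cos(2nk\cdot z_0)\big)\hat G(k)^2\,d\beta\le Cn.$$

Use this first with $\nu=I$ and $z_0=(0,1)$. Use it also with the horizontal Fejér kernel $\nu(x_1)=(\ell-|x_1|)_+/\ell^2$ and $z_0=(\ell,0)$. Multiply by $n^{-5/2}$ and sum over $n$. With $\varpi(k)=|\ell k_1|^{3/2}+|\sin k_2|^{3/2}$, we obtain
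$$\int_0^\infty\frac1V\sum_{|\ell k_1|\le1}\varpi(k)\hat G(k)^2\,d\beta\le C,$$
uniformly in $\gamma$ and large $L$.

Since $L$ is odd, $\varpi$ vanishes on this set of momenta only at $k=0$, and
$$\limsup_L\frac1V\sum_{k\ne0,\ |\ell k_1|\le1}\frac1{\varpi(k)}\le C\gamma.$$
By Cauchy–Schwarz, the modes $k\ne0$ contribute $O(\sqrt\gamma)$ to the integral of the sum in (8.1) over $\beta'\in[\beta-\eta,\beta]$.

For the zero mode, Griffiths' inequality gives $\limsup_L\sup_{\beta'\le\beta}\hat G_{\beta'}(0)/V\le m^*(\beta)^2$. Fatou's lemma and (8.1) now yield
$$\eta\,\liminf_\gamma m^*(\beta)^2\ge\int_{\beta-\eta}^\beta m_0(\beta')^2\,d\beta'.$$
Divide by $\eta$ and let $\eta\to0$. ∎
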